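# Second-Order Coding Theorems for Mixed and Compound Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second-order capacity of *mixed* memoryless channels is determined. Such a channel draws one memoryless component at random and keeps it for the whole block. We give a single-letter formula for entanglement-assisted communication over an arbitrary mixture of finite-dimensional quantum channels, with no regularity assumption. As for mixed sources, the formula is a mixture of normal distribution functions. Their arguments, however, are bosonic observables that need not commute, and the mixture enters through its operator norm. We also determine the unassisted second-order capacity of every mixed classical or classical-quantum channel. This settles the problem left open by Yagi, Han and Nomura, whose achievability bound turns out not to be tight. Finite compound channels with entanglement assistance are solved as well. Finally, we exhibit three qutrit channels of zero dispersion whose mixture has a second-order capacity given by Tsirelson's problem for the harmonic oscillator. For this mixture, i.i.d. inputs are strictly suboptimal.

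## I. Introduction

We prove second-order coding theorems for channels that are mixtures of memoryless channels. For a single classical channel, the term of order $\sqrt n$ in the logarithm of the optimal code size was found by Strassen [2], Hayashi [3], and Polyanskiy, Poor and Verdú [4]. For mixed *sources*, Nomura and Han [1] obtained the second-order Slepian-Wolf region. They first prove an information spectrum formula for general sources and then apply the central limit theorem to each component. The outcome is one condition on a mixture of normal distribution functions, which they call the *canonical representation*.

Mixed *channels* are harder, because one input must serve all components. Special classical mixtures were solved by Polyanskiy, Poor and Verdú [5] and by Tomamichel and Tan [6]. Yagi, Han and Nomura [7] proved a direct theorem for general mixtures, but obtained a converse only for *well-ordered* families. For classical compound channels satisfying regularity assumptions, Polyanskiy [8] found the dispersion. He showed that perturbations of the input distribution of order $n^{-1/2}$ affect it.

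For quantum channels, the entanglement-assisted capacity is due to Bennett, Shor, Smolin and Thapliyal [9]. Datta, Tomamichel and Wilde [10] proved a second-order direct theorem for one memoryless channel, and a converse for covariant channels. Song and Fang [14] recently treated memoryless entanglement-breaking channels without assistance. For compound quantum channels, the first-order assisted capacity [11], [12] and one-shot bounds [13] are known. We know of no earlier determination of the second-order term for mixed or compound quantum channels with assistance.

In this paper we carry the method of [1] over to these channels. The main result, Theorem 4.1, is a canonical representation for every mixing measure and every error probability. It contains an effect with no classical counterpart. A classical encoder can remove the input fluctuations for all components at once by using constant composition codewords. In the quantum case the fluctuations seen by different components obey canonical commutation relations, and the encoder has to choose their quantum state.

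Several tools are borrowed. Young diagram measurements were used for universal decoding by Hayashi [15] and for channel simulation by Bennett *et al.* [16]. The direct part uses position-based coding [17]. States with few defects come from Renner's de Finetti theorem [19], and their bosonic limit is a form of quantum local asymptotic normality [21]. Our converse reduces all inputs to states with a *bounded* number of defects. It relies on a one-site Lipschitz property related to that of [20].

Section II gives the definitions. Section III proves an information spectrum formula for general symmetric channels, and Section IV evaluates it for mixed channels. Section V compares the result with i.i.d. inputs in an example. Section VI treats classical inputs and compound channels, and Section VII concludes.

## II. Preliminaries

### A. Mixed Channels

The input and output spaces $A$ and $B$ are finite-dimensional, and logarithms are natural. An operator or vector on an $n$-fold tensor product is *symmetric* if it is invariant under permutations of the $n$ factors. A *general symmetric channel* is a sequence $\mathbf N=\{\mathcal N^n\}$ of quantum channels from $A^n$ to $B^n$ that commute with permutations. The main example is the *mixed channel*
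$$
\mathcal N^n=\int_\Theta \mathcal N_\theta^{\otimes n}\,w(d\theta). \tag{2.1}
$$
Here $w$ is any probability measure, and $\theta\mapsto\mathcal N_\theta$ is a measurable family of channels from $A$ to $B$.

We fix measurable Stinespring isometries $U_\theta:A\to B\otimes E$ with $|E|=|A||B|$. Let $R$ be a copy of $A$, and put $\mathcal H=R\otimes A$ and $D=\dim\mathcal H$. We write $\mathrm{Sym}^n(\mathcal H)$ for the space of symmetric vectors. For a one-site operator $h$, we put $h^{(n)}=\sum_{i=1}^n h_i$.

### B. $(a,\varepsilon)$-Capacity

An entanglement-assisted $(n,M_n,\varepsilon_n)$ code consists of a shared state on finite-dimensional systems $A'B'$, encoding channels from $A'$ to $A^n$ for $M_n$ messages, and a decoding measurement $\{D_m\}$ on $B^nB'$. Its average error probability over $\mathcal N^n$ is $\varepsilon_n$. Neither party knows $\theta$.

**Definition 2.1.** Let $a>0$ and $0\le\varepsilon<1$. A number $L$ is *$(a,\varepsilon)$-achievable* if there are $(n,M_n,\varepsilon_n)$ codes with
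$$
\liminf_{n\to\infty}\frac{\log M_n-na}{\sqrt n}\ge L,\qquad \limsup_{n\to\infty}\varepsilon_n\le\varepsilon .
$$
The supremum of such $L$ is the *$(a,\varepsilon)$-capacity* $L(a,\varepsilon|\mathbf N)$, with $\sup\emptyset=-\infty$.

Let $p_n(L)$ be the supremum of the success probability over codes with $\lceil e^{na+\sqrt nL}\rceil$ messages. Discarding the worst messages does not increase the error. Hence
$$
L(a,\varepsilon|\mathbf N)=\sup\Big\{L \,\Big|\, \liminf_{n\to\infty}p_n(L)\ge1-\varepsilon\Big\}. \tag{2.2}
$$

### C. The Information Observable

We use the following standard facts [24]. For a system $X$ of dimension $d$, Schur-Weyl duality gives $X^{\otimes n}=\bigoplus_\lambda\mathcal U_\lambda\otimes\mathcal S_\lambda$, where permutations act irreducibly on $\mathcal S_\lambda$. There are at most $(n+1)^d$ diagrams $\lambda$, and $\dim\mathcal U_\lambda\le(n+1)^{d(d-1)/2}$. With $f_\lambda=\dim\mathcal S_\lambda$ and character $\chi_\lambda$, the projector onto the $\lambda$-th summand is $P_\lambda=(f_\lambda/n!)\sum_\pi\chi_\lambda(\pi)\pi$. Define
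$$
\Lambda_X=\sum_\lambda(\log f_\lambda)P_\lambda .
$$

**Lemma 2.1.**

1. $\Lambda_X$ commutes with every symmetric operator on $X^n$.
2. Every symmetric $Z\ge0$ satisfies $Z\le(\operatorname{Tr}Z)e^{-\Lambda_X}$. Moreover, $\operatorname{Tr}e^{-\Lambda_X}\le(n+1)^{d^2}$.
3. If $\Xi\in X^n\otimes Y^n$ is a symmetric vector, then $P^X_\lambda\Xi=P^Y_\lambda\Xi$.
4. Let $\Lambda_X'$ be the same observable on the first $n-1$ factors. It commutes with $\Lambda_X$, and $\operatorname{Tr}\varrho(\Lambda_X-\Lambda'_X)^2\le d$ for every symmetric state $\varrho$.

*Proof.* A symmetric operator has the form $\bigoplus_\lambda Z_\lambda\otimes 1$, which gives 1) and 2). Part 3) follows from $\pi_X\Xi=\pi_Y^{-1}\Xi$ and $\chi_\lambda(\pi^{-1})=\chi_\lambda(\pi)$.

For 4), the branching rule splits $\mathcal S_\lambda$ into at most $d$ inequivalent spaces $\mathcal S_\mu$. In a symmetric state, given $\lambda$, the diagram $\mu$ occurs with probability $p=f_\mu/f_\lambda$, and then $\Lambda_X-\Lambda_X'=-\log p$. Finally, $p\log^2p\le1$. ∎

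The *information observable* on $R^nB^n$ is
$$
F_n=\Lambda_R+\Lambda_B-\Lambda_{RB}. \tag{2.3}
$$
Its three terms commute by part 1). It does not depend on the channel, so its law under a mixture is exactly the mixture of its laws under the components.

## III. $(a,\varepsilon)$-Capacity for General Symmetric Channels

For a unit vector $\varphi\in\mathrm{Sym}^n(\mathcal H)$, let $\omega^\varphi=(\mathrm{id}\otimes\mathcal N^n)(|\varphi\rangle\langle\varphi|)$. Set
$$
G_n(L)=\max_\varphi\operatorname{Tr}\big[\omega^\varphi\,\mathbf 1\{F_n>na+\sqrt nL\}\big].
$$

**Theorem 3.1.** For every general symmetric channel, every $L$ and every $\delta>0$,
$$
G_n(L+\delta)-o(1)\le p_n(L)\le G_n(L-\delta)+o(1).
$$

*Proof.* See Appendix A. ∎

By (2.2), this is a general formula for $L(a,\varepsilon|\mathbf N)$. It still requires an optimization over inputs of length $n$, which we remove in the next section.

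## IV. $(a,\varepsilon)$-Capacity for Mixed Quantum Channels

Let $\rho$ be a state on $A$ with purification $\psi\in\mathcal H$. Put $\Psi=U_\theta\psi$, with marginals $\Psi_R,\Psi_B,\Psi_E$. The mutual information of the component $\theta$ is
$$
I_\theta(\rho)=H(\Psi_R)+H(\Psi_B)-H(\Psi_E).
$$
It is continuous and concave in $\rho$ [9]. Taking logarithms on supports, define
$$
g_\theta=\big(-\log\Psi_R-\log\Psi_B+\log\Psi_E-I_\theta(\rho)\big)\Psi ,
$$
$$
\eta_\theta=U_\theta^\dagger g_\theta,\qquad v_\theta=\|g_\theta\|^2-\|\eta_\theta\|^2\ge0 .
$$
The number $\|g_\theta\|^2$ is the mutual information variance of [10]. The encoder will be able to influence the part $\|\eta_\theta\|^2$ of it, but not the part $v_\theta$.

Note that $\eta_\theta\perp\psi$. Let $\mathcal F=\bigoplus_{k\ge0}\mathrm{Sym}^k(\psi^\perp)$ be the bosonic Fock space, with creation and annihilation operators $b^\dagger(\cdot)$ and $b(\cdot)$. Define the self-adjoint operators
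$$
Q_\theta=b(\eta_\theta)+b^\dagger(\eta_\theta),\qquad [Q_\theta,Q_{\theta'}]=2i\operatorname{Im}\langle\eta_\theta|\eta_{\theta'}\rangle .
$$

Let $\mathsf Z$ be a standard normal variable with distribution function $\Phi$. For $v\ge0$, put $\Phi_v(x)=\Pr\{x+\sqrt v\,\mathsf Z>0\}$. Set
$$
\Theta_+(\rho)=\{\theta\mid I_\theta(\rho)>a\},\qquad \Theta_0(\rho)=\{\theta\mid I_\theta(\rho)=a\},
$$
and
$$
S(a,L)=\sup_{\rho,\sigma,\ s\ge0}\left\{w(\Theta_+(\rho))+\left\|\int_{\Theta_0(\rho)}\Phi_{v_\theta}\Big(Q_\theta+s\big(I_\theta(\sigma)-a\big)-L\Big)\,w(d\theta)\right\|\right\}. \tag{4.1}
$$
Here $\rho$ and $\sigma$ range over states on $A$, and $Q_\theta$ and $v_\theta$ are computed at $\rho$. The integral is taken in the weak sense, and the norm is the operator norm on $\mathcal F$. Purifications of $\rho$ differ by a unitary on $R$, so the norm does not depend on the choice of $\psi$.

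**Theorem 4.1.** For every mixed channel (2.1), every $L$ and every $\delta>0$,
$$
S(a,L+\delta)\le\liminf_{n\to\infty}p_n(L)\le\limsup_{n\to\infty}p_n(L)\le S(a,L-\delta). \tag{4.2}
$$
Consequently, for all $a>0$ and $0\le\varepsilon<1$,
$$
L(a,\varepsilon|\mathbf N)=\sup\{L\mid S(a,L)\ge1-\varepsilon\}. \tag{4.3}
$$

*Proof.* See Appendix B. ∎

The proof rests on two lemmas. For a unit vector $\psi\in\mathcal H$, the *defect number* is $N_\psi=(1-|\psi\rangle\langle\psi|)^{(n)}$. A vector has *at most $r$ defects relative to $\psi$* if it lies in the spectral subspace $\{N_\psi\le r\}$.

**Lemma 4.1 (Localization).** For all $c,\tau>0$ there is an integer $r=r(c,\tau,D)$, independent of $n$, with the following property. Let $0\le Y\le1$ act on $\mathcal H^{\otimes n}$, and suppose that
$$
\big|\langle\varphi|[h^{(n)},Y]|\varphi\rangle\big|\le c\sqrt n \tag{4.4}
$$
for all unit $\varphi\in\mathrm{Sym}^n(\mathcal H)$ and all Hermitian $h$ with $\|h\|\le1$. Then for each such $\varphi$ there is a unit $\varphi'\in\mathrm{Sym}^n(\mathcal H)$, with at most $r$ defects relative to some $\psi$, such that
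$$
\langle\varphi'|Y|\varphi'\rangle\ge\langle\varphi|Y|\varphi\rangle-\tau .
$$

*Proof.* See Appendix C. ∎

Let $\mathcal F_{\le r}\subset\mathcal F$ be the finite-dimensional subspace with at most $r$ particles. For $n\ge r$, let $\iota_n:\mathcal F_{\le r}\to\mathrm{Sym}^n(\mathcal H)$ be the isometry that sends a unit $k$-particle vector $\xi$ to the normalized symmetrization of $\xi\otimes\psi^{\otimes(n-k)}$. Its range consists of all symmetric vectors with at most $r$ defects relative to $\psi$.

**Lemma 4.2 (Local limit).** Let $\psi_n\to\psi$ be unit vectors in $\mathcal H$, with $A$-marginals $\rho_n\to\rho$. Choose unitaries $O_n\to1$ with $O_n\psi=\psi_n$. Let $\xi_n\to\xi$ be unit vectors in $\mathcal F_{\le r}$, and put $\varphi_n=O_n^{\otimes n}\iota_n\xi_n$. Then, for every $\theta$, in the state $U_\theta^{\otimes n}\varphi_n$,
$$
\frac{F_n-nI_\theta(\rho_n)}{\sqrt n}\ \longrightarrow\ Q_\theta+\sqrt{v_\theta}\,\mathsf Z\quad\text{in distribution},
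$$
where $Q_\theta$ is measured in $\xi$ and $\mathsf Z$ is independent of it.

*Proof.* See Appendix D. ∎

**Remark 4.1.** We have
$$
\sup_\rho w\{I_\theta(\rho)>a\}\le S(a,L)\le\sup_\rho w\{I_\theta(\rho)\ge a\}.
$$
Hence $L(a,\varepsilon|\mathbf N)$ is $+\infty$ below, and $-\infty$ above, the first-order $\varepsilon$-capacity
$$
C(\varepsilon)=\sup\Big\{a\,\Big|\,\sup_\rho w\{I_\theta(\rho)\ge a\}\ge1-\varepsilon\Big\}.
$$

**Remark 4.2.** If $\rho$ has full rank, one may take $s=0$ in (4.1). To see this, let $\mathcal N^c_\theta$ be the complementary channel, and put
$$
\Gamma_\theta=-\log\rho-\mathcal N_\theta^\dagger(\log\Psi_B)+\mathcal N_\theta^{c\dagger}(\log\Psi_E).
$$
This operator is the gradient of $I_\theta$ at $\rho$, and $\eta_\theta=(\Gamma_\theta-I_\theta(\rho))\psi$. By concavity,
$$
I_\theta(\sigma)-I_\theta(\rho)\le\operatorname{Tr}\Gamma_\theta(\sigma-\rho)=2\operatorname{Re}\langle\eta_\theta|\beta\rangle,\qquad \beta=\tfrac12(\sigma-\rho)\rho^{-1}\psi\perp\psi .
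$$
The Weyl displacement by $s\beta$ shifts all the $Q_\theta$ simultaneously by $2s\operatorname{Re}\langle\eta_\theta|\beta\rangle$. Since $\Phi_v$ is nondecreasing, the claim follows. In this case also $[Q_\theta,Q_{\theta'}]=\operatorname{Tr}\rho[\Gamma_\theta,\Gamma_{\theta'}]$.

**Remark 4.3.** As a consistency check, take one component and let $a$ be its capacity. Only maximizers $\rho$ contribute. There $\eta_\theta=0$, since $2\eta_\theta$ is the gradient of the mutual information as a function on the unit sphere of $\mathcal H$. Thus (4.3) reduces to the Gaussian approximation of [10, Conjecture 5]. The operators $Q_\theta$ matter only when several components compete.

## V. Comparison with I.I.D. Inputs: An Example

Let $A=B=\mathbb C^3$ and $z=e^{2\pi i/3}$. For $\theta\in\{0,1,2\}$, put
$$
|e_\theta\rangle=\tfrac12\big(\sqrt3\,|0\rangle+z^\theta|1\rangle\big),\qquad \Pi_\theta=|e_\theta\rangle\langle e_\theta|+|2\rangle\langle2|,
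$$
$$
\mathcal N_\theta(\rho)=\Pi_\theta\rho\Pi_\theta+(1-\Pi_\theta)\rho(1-\Pi_\theta).
$$
Let $w$ be uniform.

For a single oscillator with annihilation operator $c$, define
$$
q_\theta=z^\theta c^\dagger+z^{-\theta}c,\qquad T(y)=\Big\|\frac13\sum_{\theta}\mathbf 1\{q_\theta>y\}\Big\| .
$$
The three quadratures sum to zero. If they were ordinary random variables, at most two could be positive, and $T(0)$ would be at most $2/3$. Tsirelson [22] discovered that in fact $T(0)>2/3$.

**Theorem 5.1.** Each of these three channels has capacity $\log5$ and zero dispersion. For their mixture there are constants $a,\gamma>0$ such that, for all $0\le\varepsilon<1/3$,
$$
C(\varepsilon)=a,\qquad L(a,\varepsilon|\mathbf N)=\gamma\sup\{y\mid T(y)\ge1-\varepsilon\}.
$$
For $0.314\le\varepsilon<1/3$, this value is finite and strictly positive. In the same range, codes whose average channel input is a mixture of i.i.d. states achieve no $L>0$.

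*Proof.* *1) The components.* Let $Z_\theta$ be the compression of $\rho$ to the range of $\Pi_\theta$, and let $t_\theta=\operatorname{Tr}Z_\theta$. Use the dilation $U_\theta=\Pi_\theta\otimes|0\rangle+(1-\Pi_\theta)\otimes|1\rangle$. For full-rank $\rho$, direct calculation gives
$$
I_\theta(\rho)=H(\rho)+t_\theta H(Z_\theta/t_\theta),\qquad \Gamma_\theta=-\log\rho-\Pi_\theta\log(Z_\theta/t_\theta)\Pi_\theta ,
$$
and $g_\theta=U_\theta(\Gamma_\theta-I_\theta(\rho))\psi$. In particular, $v_\theta=0$.

At $\rho=(1+\Pi_\theta)/5$ we have $\Gamma_\theta=(\log5)1$. Since $I_\theta$ is strictly concave, this is its unique maximizer, and $g_\theta=0$ there. This proves the first claim.

*2) The optimal input.* The average $\bar I=\frac13\sum_\theta I_\theta$ is strictly concave, so it has a unique maximizer $\rho_*$. This state has full rank, because $H$ has infinite inward slope at singular states and the remaining term is concave.

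The function $\bar I$ is invariant under conjugation by $\operatorname{diag}(1,z,1)$ and by $\operatorname{diag}(1,1,-1)$. Hence $\rho_*=\operatorname{diag}(p_0,p_1,p_2)$, and all $I_\theta(\rho_*)$ have a common value $a$. Every other state has $I_\theta<a$ for some $\theta$, and so contributes at most $2/3$ to (4.1). Remark 4.1 gives $C(\varepsilon)=a$ for $\varepsilon<1/3$.

*3) The operators $Q_\theta$.* Put $\ell=\log\big(1+4p_2/(3p_0+p_1)\big)>0$. At $\rho_*$, the operator $\Gamma_\theta$ equals $-\log\rho_*+\ell|e_\theta\rangle\langle e_\theta|$ plus a multiple of $|2\rangle\langle2|$. Stationarity says that $\frac13\sum_\theta\Gamma_\theta=a1$. Therefore $p_0=p_1e^{\ell/2}>p_1$, and
$$
\Gamma_\theta-a=\tfrac{\sqrt3\,\ell}{4}\big(z^\theta|1\rangle\langle0|+z^{-\theta}|0\rangle\langle1|\big).
$$

Take $\psi=\sum_j\sqrt{p_j}|j\rangle|j\rangle$, and let $b_1,b_2$ annihilate the modes $|0\rangle|1\rangle$ and $|1\rangle|0\rangle$. Then $Q_\theta=\gamma q_\theta$, where
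$$
c=\frac{\sqrt{p_0}\,b_1+\sqrt{p_1}\,b_2^\dagger}{\sqrt{p_0-p_1}},\qquad \gamma=\frac{\sqrt3\,\ell}{4}\sqrt{p_0-p_1}.
$$
The operator $c$ is unitarily equivalent to $b_1$ by two-mode squeezing. By Remark 4.2, $\rho_*$ contributes exactly $T(L/\gamma)$ to (4.1). The formula now follows from Theorem 4.1.

*4) Positivity.* We use the three-level trial space of [23]. In the number basis, $\frac13\sum_\theta\operatorname{sgn}q_\theta$ has entries $\langle m|\operatorname{sgn}q_0|k\rangle$ when $3$ divides $m-k$, and zero otherwise. These entries vanish when $m-k$ is even.

For even $m$ and odd $k$, the differential equation of the Hermite functions $h_m$ gives $\langle m|\operatorname{sgn}q_0|k\rangle=h_m(0)h_k'(0)/(k-m)$. The squares for $(m,k)=(0,3)$ and $(6,3)$ are $1/(3\pi)$ and $5/(48\pi)$. So some state in the span of $|0\rangle,|3\rangle,|6\rangle$ has
$$
\frac13\sum_\theta\Pr\{q_\theta>0\}=\frac12+\frac12\sqrt{\frac7{16\pi}}>0.686 .
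$$
Its quadrature distributions are continuous. Hence $T(y)>0.686$ for some $y>0$.

*5) Finiteness.* The coherent-state measurement yields three numbers with sum zero, and the $\theta$-th is distributed as $q_\theta+\mathsf Z$. At most two of them are positive, so $\Phi(y)T(y)\le2/3$. Thus $T(y)<1-\varepsilon$ for large $y$.

*6) I.i.d. inputs.* Suppose that the average input is a mixture of i.i.d. states. The bound (A.2) below is linear in that input, so $G_n$ may be restricted to vectors $\psi^{\otimes n}$. The converse in Appendix B then holds with $\xi$ equal to the vacuum.

At $\rho_*$ we have $\sum_\theta\eta_\theta=0$. The vacuum laws of the $Q_\theta$ are therefore those of jointly Gaussian variables with sum zero. The shifts $s(I_\theta(\sigma)-a)$ have a nonpositive sum. So the limiting success probability is at most $2/3$ for every $L>0$. ∎

## VI. Classical Inputs and Compound Channels

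### A. Mixed Classical and Classical-Quantum Channels

Suppose that $\mathcal N_\theta(\rho)=\sum_x\langle x|\rho|x\rangle W_\theta^x$, where the $W_\theta^x$ are states on $B$. Discrete memoryless channels are the case of diagonal $W_\theta^x$.

For an input distribution $P$, let $\bar W_\theta=\sum_xP(x)W_\theta^x$, and let $I_\theta(P)$ be the Holevo information. Define the conditional information variance
$$
V_\theta(P)=\sum_xP(x)\Big(\operatorname{Tr}W_\theta^x\big(\log W_\theta^x-\log\bar W_\theta\big)^2-D(W_\theta^x\|\bar W_\theta)^2\Big),
$$
and set
$$
S_{\rm c}(a,L)=\sup_{P,P',\ s\ge0}\left\{w(\Theta_+(P))+\int_{\Theta_0(P)}\Phi_{V_\theta(P)}\Big(s\big(I_\theta(P')-a\big)-L\Big)\,w(d\theta)\right\}.
$$

**Theorem 6.1.** For every mixture of such channels, the $(a,\varepsilon)$-capacity is the same with and without entanglement assistance. It equals
$$
\sup\{L\mid S_{\rm c}(a,L)\ge1-\varepsilon\}.
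$$

*Proof.* See Appendix E. ∎

The choice $s=0$ gives the direct theorem of [7] without a cost constraint. The shift is the analogue of the perturbation in [8], and it cannot be dropped.

**Example 6.1.** Mix the Z-channel with crossover probability $1/2$ and its mirror image, with weights $0.6$ and $0.4$. Let $0<\varepsilon<0.4$. At the uniform input $P$, the two mutual informations have a common value $a$, and the variances have a common value $V>0$. Every other input makes one mutual information smaller than $a$. So $s=0$ gives $L=\sqrt V\,\Phi^{-1}(\varepsilon)$.

The derivatives of the two mutual informations at $P$ are opposite and nonzero. Letting $P'\to P$ and $s\to\infty$, we obtain
$$
S_{\rm c}(a,L)\ge0.6\,\Phi_V(d-L)+0.4\,\Phi_V(-d-L)\qquad\text{for every real }d .
$$
The right side has a positive derivative at $d=0$. Hence the capacity strictly exceeds the bound of [7].

### B. Compound Quantum Channels

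Let $\Theta$ be finite. In the compound problem, $\varepsilon_n$ is the maximum over $\theta$ of the average error probability over $\mathcal N_\theta^{\otimes n}$. Write $S_w$ and $p_n^w$ to show the dependence on $w$.

**Theorem 6.2.** The entanglement-assisted $(a,\varepsilon)$-capacity of a finite compound channel is
$$
\sup\Big\{L\,\Big|\,\inf_wS_w(a,L)\ge1-\varepsilon\Big\}.
$$

*Proof.* Shared randomness can relabel the messages, so (2.2) remains valid. It can also choose between two codes, so the attainable vectors of success probabilities form a convex set. By the minimax theorem, the optimal compound success probability is $\min_wp_n^w(L)$.

The functions $w\mapsto p_n^w(L)$ are $1$-Lipschitz in the $\ell^1$ norm. Passing to a convergent subsequence of minimizers and using (4.2), we obtain
$$
\inf_wS_w(a,L+\delta)\le\liminf_n\min_wp_n^w(L)\le\limsup_n\min_wp_n^w(L)\le\inf_wS_w(a,L-\delta).
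$$
The claim follows from (2.2). ∎

## VII. Concluding Remarks

The canonical representation of [1] extends from mixed sources to mixed channels, with two changes. The input may be moved by order $n^{-1/2}$ to trade the components against each other. In the quantum case, the input fluctuations are also noncommuting observables whose state must be optimized. Section V shows that the second change alters the capacity.

We have not estimated the remainder beyond $o(\sqrt n)$. The norm in (4.1) does not involve $n$, but we do not evaluate it in closed form. Theorem 6.2 is limited to finite families.

## Appendix A: Proof of Theorem 3.1

Put $\kappa_n=(n+1)^{2|A|^2|B|^2}$ and $M=\lceil e^{na+\sqrt nL}\rceil$.

*1) Direct Part.* Let $t=na+\sqrt n(L+\delta)$ and $T=\mathbf 1\{F_n>t\}$. Let $\varphi$ attain $G_n(L+\delta)$, and write $\omega=\omega^\varphi$.

The parties share $M$ copies of $\varphi$. To send $m$, the encoder transmits the $A^n$ part of copy $m$ [17]. Let $T_m$ be $T$ acting on the output and the $m$-th reference system. The decoder uses the square-root measurement $\{D_m\}$ built from the $T_m$.

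The Hayashi-Nagaoka inequality [18] states that, for $c>0$,
$$
1-D_m\le(1+c)(1-T_m)+(2+c+c^{-1})\sum_{k\ne m}T_k .
$$
With $c=1/n$ it gives
$$
\varepsilon_n\le\operatorname{Tr}[(1-T)\omega]+\frac1n+4nM\operatorname{Tr}[T(\omega_R\otimes\omega_B)]. \tag{A.1}
$$
Both marginals are symmetric. By Lemma 2.1,
$$
\operatorname{Tr}[T(\omega_R\otimes\omega_B)]\le\operatorname{Tr}[Te^{-\Lambda_R-\Lambda_B}]\le e^{-t}\operatorname{Tr}e^{-\Lambda_{RB}}\le\kappa_ne^{-t}.
$$
So the last term of (A.1) tends to zero.

*2) Converse Part.* Let $t=na+\sqrt n(L-\delta)$ and $\Pi=\mathbf 1\{F_n\le t\}$. Let $\Omega=\sum_{x^n}|x^n\rangle_R|x^n\rangle_A$. The Choi operator $J=(\mathrm{id}\otimes\mathcal N^n)(|\Omega\rangle\langle\Omega|)$ is symmetric, and $\operatorname{Tr}_BJ=1$.

Let $P_\lambda$ act on $R^n$. The operator $P_\lambda JP_\lambda$ is symmetric and has trace $f_\lambda\dim\mathcal U_\lambda$. Lemma 2.1 gives
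$$
P_\lambda JP_\lambda\le(\dim\mathcal U_\lambda)\,P_\lambda e^{\Lambda_R-\Lambda_{RB}} .
$$
The pinching inequality bounds $J$ by the number of diagrams times $\sum_\lambda P_\lambda JP_\lambda$. Hence
$$
\Pi J\Pi\le(n+1)^{|A|^2}\,\Pi\,e^{F_n-\Lambda_B}\le(n+1)^{|A|^2}e^t\,(1\otimes e^{-\Lambda_B}).
$$

Take any code with $M$ messages. Purify the encoded state of message $m$ with a system $C$, and write it as $(Z_m\otimes1)\Omega$ with $Z_m:R^n\to CB'$. Then $Z_m^\dagger Z_m$ is the transpose of the channel input, and $\operatorname{Tr}_CZ_mZ_m^\dagger$ does not depend on $m$. In terms of the Hilbert-Schmidt norm, the success probability is
$$
p=\frac1M\sum_m\|D_m^{1/2}Z_mJ^{1/2}\|_2^2 .
$$

Split $J^{1/2}=\Pi J^{1/2}+(1-\Pi)J^{1/2}$ and apply Minkowski's inequality. For the first part, use the bound on $\Pi J\Pi$ and $\sum_mD_m=1$. For the second, use $D_m\le1$. This gives
$$
\sqrt p\le\sqrt{\kappa_ne^t/M}+\sqrt{\operatorname{Tr}[\zeta(1-\Pi)J(1-\Pi)]},\qquad \zeta=\frac1M\sum_mZ_m^\dagger Z_m. \tag{A.2}
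$$

Since $(1-\Pi)J(1-\Pi)$ is symmetric, we may replace $\zeta$ by its average over permutations. It then commutes with $\Pi$. The last trace equals $\operatorname{Tr}[(1-\Pi)\omega^\varphi]$ for the symmetric unit vector $\varphi=(\zeta^{1/2}\otimes1)\Omega$, so it is at most $G_n(L-\delta)$. The first term of (A.2) tends to zero. ∎

## Appendix B: Proof of Theorem 4.1

We show that
$$
\liminf_nG_n(L)\ge S(a,L),\qquad \limsup_nG_n(L)\le S(a,L-\delta)\quad(\delta>0).
$$
Theorem 3.1 then gives (4.2), and (2.2) gives (4.3).

*1) Direct Part.* Fix $\rho,\sigma,s,r$ and a unit vector $\xi\in\mathcal F_{\le r}$. For large $n$, put
$$
\rho_n=(1-s/\sqrt n)\rho+(s/\sqrt n)\sigma .
$$
Choose purifications $\psi_n\to\psi$, and take $\varphi_n$ as in Lemma 4.2 with $\xi_n=\xi$.

On $\Theta_+(\rho)$ we have $\sqrt n(I_\theta(\rho_n)-a)\to\infty$. On $\Theta_0(\rho)$, concavity gives
$$
\sqrt n(I_\theta(\rho_n)-a)\ge s(I_\theta(\sigma)-a).
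$$
Lemma 4.2, the portmanteau theorem for open half-lines, and Fatou's lemma now yield
$$
\liminf_nG_n(L)\ge w(\Theta_+(\rho))+\int_{\Theta_0(\rho)}\big\langle\xi\big|\Phi_{v_\theta}\big(Q_\theta+s(I_\theta(\sigma)-a)-L\big)\big|\xi\big\rangle\,w(d\theta).
$$
Vectors with finitely many particles are dense in $\mathcal F$. Taking the supremum proves the first inequality.

*2) Converse Part.* Let $u$ be the piecewise linear function that equals $0$ on $(-\infty,L-\delta]$ and $1$ on $[L,\infty)$. Put $\tilde F_n=\Lambda_R+\Lambda_B-\Lambda_E$. By Lemma 2.1, part 3), $\tilde F_n$ and $F_n$ have the same law in every symmetric vector on $R^nB^nE^n$. Define
$$
Y=\int (U_\theta^{\otimes n})^\dagger\,u\Big(\frac{\tilde F_n-na}{\sqrt n}\Big)\,U_\theta^{\otimes n}\,w(d\theta).
$$
Then $Y$ is symmetric, $0\le Y\le1$, and $G_n(L)\le\max_\varphi\langle\varphi|Y|\varphi\rangle$.

We verify (4.4). Define $Y'$ in the same way from $\tilde F_n'=\Lambda'_R+\Lambda'_B-\Lambda'_E$. It acts trivially on the last site. The operators $\tilde F_n$ and $\tilde F'_n$ commute, and $u$ is $\delta^{-1}$-Lipschitz. By Lemma 2.1, part 4), every symmetric unit vector $\varphi$ satisfies
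$$
\|(Y-Y')\varphi\|\le\frac{c_0}{\delta\sqrt n},\qquad c_0=\sqrt{|R|}+\sqrt{|B|}+\sqrt{|E|}.
$$
By symmetry, for $\|h\|\le1$,
$$
\big|\langle\varphi|[h^{(n)},Y]|\varphi\rangle\big|=n\big|\langle\varphi|[h_n,Y-Y']|\varphi\rangle\big|\le\frac{2c_0}{\delta}\sqrt n .
$$

Fix $\tau>0$. Lemma 4.1 provides a fixed $r$ and symmetric unit vectors $\varphi_n$, with at most $r$ defects relative to some $\psi_n$, such that
$$
G_n(L)\le\langle\varphi_n|Y|\varphi_n\rangle+\tau .
$$
Pass to a subsequence along which $G_n(L)$ tends to its upper limit. By compactness, we may also assume that $\psi_n\to\psi$ and $\varphi_n=O_n^{\otimes n}\iota_n\xi_n$ with $\xi_n\to\xi$, as in Lemma 4.2.

Put $d_{n,\theta}=\sqrt n(I_\theta(\rho_n)-a)$. The translates of $u$ are uniformly bounded and uniformly Lipschitz, so convergence in distribution is uniform over them. Lemma 4.2 and dominated convergence give
$$
\langle\varphi_n|Y|\varphi_n\rangle=\int\mathbb E\,u\big(Q_\theta+\sqrt{v_\theta}\,\mathsf Z+d_{n,\theta}\big)\,w(d\theta)+o(1).
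$$
Here $Q_\theta$ and $v_\theta$ are computed at the limit $\rho$, and $Q_\theta$ is measured in $\xi$.

Where $I_\theta(\rho)<a$ we have $d_{n,\theta}\to-\infty$, so this part of the integral tends to zero. Using $u(x)\le\mathbf 1\{x>L-\delta\}$, we bound the rest by
$$
w(\Theta_+(\rho))+\int_{\Theta_0(\rho)}\big\langle\xi\big|\Phi_{v_\theta}\big(Q_\theta+d_{n,\theta}-(L-\delta)\big)\big|\xi\big\rangle\,w(d\theta).
$$
For each $n$ this is at most $S(a,L-\delta)$, by the choice $\sigma=\rho_n$ and $s=\sqrt n$ in (4.1). Letting $\tau\to0$ finishes the proof. ∎

## Appendix C: Proof of Lemma 4.1

Let $h_1,\dots,h_{D^2}$ be a Hermitian basis of the operators on $\mathcal H$, orthonormal in the Hilbert-Schmidt inner product. Put $S_j=h_j^{(n)}$, and fix $k\ge2$. Starting from $\varphi$, measure $S_1,\dots,S_{D^2}$ in turn, with Kraus operators
$$
M_j(y)=(2\pi k^2n)^{-1/4}\exp\Big(-\frac{(S_j-y)^2}{4k^2n}\Big),\qquad y\in\mathbb R .
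$$
Let $\varphi_y\in\mathrm{Sym}^n(\mathcal H)$ be the normalized final vector, given all the outcomes. Gaussian integration in an eigenbasis of $S_j$ gives
$$
\int M_j(y)\varrho M_j(y)\,dy=\mathbb E\big[e^{i\vartheta_jS_j}\varrho\,e^{-i\vartheta_jS_j}\big],\qquad \int M_j(y)(S_j-y)^2M_j(y)\,dy=k^2n, \tag{C.1}
$$
where the $\vartheta_j$ are independent centered normal variables of variance $1/(4k^2n)$.

*Disturbance of $Y$.* By (4.4), the rotation $e^{i\vartheta S_j}$ changes the expectation of $Y$ in a symmetric vector by at most $c\sqrt n|\vartheta|$. Therefore
$$
\mathbb E\langle\varphi_y|Y|\varphi_y\rangle\ge\langle\varphi|Y|\varphi\rangle-\frac{cD^2}{2k}. \tag{C.2}
$$

*Number of defects.* Average over the outcomes after the $j$-th. By (C.1), the later measurements then act as a random product unitary. Conjugation by this unitary moves $S_j$ by at most $2n\sum_l|\vartheta_l|$ in norm. Hence
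$$
\mathbb E\operatorname{Var}_{\varphi_y}(S_j)\le\mathbb E\|(S_j-y_j)\varphi_y\|^2\le2k^2n+8n^2\,\mathbb E\Big(\sum_l|\vartheta_l|\Big)^2\le4D^4k^2n .
$$

The operator $\sum_jh_j\otimes h_j$ is the swap, and $\sum_jh_j^2=D1$. So $\sum_jS_j^2=n(n-1)+nD\ge n^2$ on $\mathrm{Sym}^n(\mathcal H)$. Let $\varrho_y$ be the one-site marginal of $\varphi_y$. Then
$$
\sum_j\langle\varphi_y|S_j|\varphi_y\rangle^2=n^2\operatorname{Tr}\varrho_y^2\le n^2\|\varrho_y\| .
$$
Let $\psi_y$ be a top eigenvector of $\varrho_y$, and put $m_y=\langle\varphi_y|N_{\psi_y}|\varphi_y\rangle=n(1-\|\varrho_y\|)$. It follows that $nm_y\le\sum_j\operatorname{Var}_{\varphi_y}(S_j)$. Thus
$$
\mathbb E\,m_y\le4D^6k^2. \tag{C.3}
$$

*Choice of an outcome.* Put $c_1=1+cD^2/2$. By (C.2) and (C.3), some $y$ satisfies
$$
\langle\varphi_y|Y|\varphi_y\rangle-\frac{m_y}{4D^6k^3}\ge\langle\varphi|Y|\varphi\rangle-\frac{c_1}k .
$$
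Since $0\le Y\le1$, this forces $m_y\le4D^6k^3(1+c_1)$.

Take $r=\lceil4D^6k^5(1+c_1)\rceil$, and let $\varphi'$ be the normalized projection of $\varphi_y$ onto $\{N_{\psi_y}\le r\}$. By Markov's inequality, the discarded weight is at most $k^{-2}$. So the expectation of $Y$ changes by at most $1/k$. The total loss is at most $(c_1+1)/k$, which is below $\tau$ for large $k$. ∎

## Appendix D: Proof of Lemma 4.2

Fix $\theta$ and drop it from the notation. Put $\Psi_n=U\psi_n$ and $\Xi_n=U^{\otimes n}\varphi_n$. As in Appendix B, we may replace $F_n$ by $\tilde F_n$. For $X\in\{R,B,E\}$, define
$$
\tilde\Psi_X=\Psi_{n,X}+\tfrac1n1,\qquad K_X=-\log\tilde\Psi_X,\qquad K_n=K_R+K_B-K_E-I(\rho_n).
$$
Note that $\|K_n\|=O(\log n)$.

*Step 1: Reduction to a sum.* Write $\varphi_n=\sum_{|T|\le r}\varphi_T$, where $\varphi_T$ has its defects exactly at the set of sites $T$. These vectors are orthogonal, and there are at most $(n+1)^r$ of them. The $X^n$-marginal of $U^{\otimes n}\varphi_T$ is at most
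$$
\|\varphi_T\|^2\,\Psi_{n,X}^{\otimes T^c}\otimes1_T\le\|\varphi_T\|^2\,n^r\,\tilde\Psi_X^{\otimes n}.
$$
By the Cauchy-Schwarz inequality, the $X^n$-marginal of $\Xi_n$ satisfies
$$
\Xi_{n,X}\le(n+1)^{c}\,\tilde\Psi_X^{\otimes n} \tag{D.1}
$$
with the constant $c=2r$.

The six operators $\Lambda_X$ and $K_X^{(n)}$ commute with each other. The operator $\tilde\Psi_X^{\otimes n}=e^{-K_X^{(n)}}$ is symmetric and has trace at most $e^{|X|}$. So Lemma 2.1 gives $\Lambda_X\le K_X^{(n)}+|X|$. In the other direction, (D.1) gives
$$
\Pr\{\Lambda_X<K_X^{(n)}-n^{1/4}\}\le(n+1)^c\,e^{-n^{1/4}}\operatorname{Tr}e^{-\Lambda_X}\to0 .
$$
Hence $(\tilde F_n-nI(\rho_n)-K_n^{(n)})/\sqrt n\to0$ in probability.

*Step 2: One-site estimates.* We claim that
$$
\langle\Psi_n|K_n|\Psi_n\rangle=O(1/n),\qquad K_n\Psi_n\to g. \tag{D.2}
$$
For an eigenvalue $p>0$ of $\Psi_{n,X}$, both $p\log(1+\frac1{np})$ and $p\log^2(1+\frac1{np})$ are at most $1/n$. This proves the first claim. It also shows that $K_n\Psi_n$ is within $O(n^{-1/2})$ of the vector $g$ computed at $\psi_n$.

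That vector depends continuously on $\psi_n$. Indeed, if $\Psi$ is viewed as a matrix across the cut between $X$ and the other systems, then $(\log\Psi_X)\Psi$ is obtained by applying the continuous function $x\log x^2$ to its singular values. This proves the second claim.

*Step 3: The characteristic function.* Fix a real $t$, and put $C_n=O_n^\dagger U^\dagger e^{itK_n/\sqrt n}UO_n$. The characteristic function of $K_n^{(n)}/\sqrt n$ at $t$ is $\langle\iota_n\xi_n|C_n^{\otimes n}|\iota_n\xi_n\rangle$. Expanding the exponential and using (D.2), we obtain $C_n\to1$ and
$$
\langle\psi|C_n|\psi\rangle=1-\frac{t^2\|g\|^2+o(1)}{2n},\qquad C_n\psi=\psi+\frac{it\eta+o(1)}{\sqrt n},\qquad C_n^\dagger\psi=\psi-\frac{it\eta+o(1)}{\sqrt n}.
$$
Therefore, locally uniformly in $\alpha,\beta\in\psi^\perp$,
$$
\Big\langle\psi+\frac\alpha{\sqrt n}\Big|C_n\Big|\psi+\frac\beta{\sqrt n}\Big\rangle^n\to\exp\Big(-\frac{t^2\|g\|^2}2+it\langle\alpha|\eta\rangle+it\langle\eta|\beta\rangle+\langle\alpha|\beta\rangle\Big). \tag{D.3}
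$$

Let $e(\beta)=\sum_k\beta^{\otimes k}/\sqrt{k!}$ be the exponential vector in $\mathcal F$. Since
$$
e^{itQ}=e^{-t^2\|\eta\|^2/2}\,e^{itb^\dagger(\eta)}\,e^{itb(\eta)},
$$
the right side of (D.3) equals $e^{-t^2v/2}\langle e(\alpha)|e^{itQ}|e(\beta)\rangle$.

Both sides of (D.3) are entire in $(\bar\alpha,\beta)$, so their Taylor coefficients converge. The part of degree $k$ in $(\psi+\beta/\sqrt n)^{\otimes n}$ is $\big(\binom nk n^{-k}\big)^{1/2}\iota_n\beta^{\otimes k}$, and its coefficient tends to $1/\sqrt{k!}$. The vectors $\beta^{\otimes k}$ span the $k$-particle space.

Hence $\iota_n^\dagger C_n^{\otimes n}\iota_n$ converges to the compression of $e^{-t^2v/2}e^{itQ}$ to $\mathcal F_{\le r}$. The characteristic function thus tends to $e^{-t^2v/2}\langle\xi|e^{itQ}|\xi\rangle$. Lévy's continuity theorem and Step 1 complete the proof. ∎

## Appendix E: Proof of Theorem 6.1

For an $n$-type $P$ with type class $\mathcal T_P$, let
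$$
\varphi_P=|\mathcal T_P|^{-1/2}\sum_{x^n\in\mathcal T_P}|x^n\rangle|x^n\rangle .
$$
Let $G_n^{\rm c}$ be defined as $G_n$, with the maximum restricted to these vectors.

*1) Reduction to types.* Dephasing the encoder's output does not affect the channel output. So in (A.2) we may assume that $\zeta$ is diagonal. After averaging over permutations, it is a mixture of uniform states on type classes. By linearity, the converse of Theorem 3.1 holds with $G_n^{\rm c}$, even for assisted codes.

For the input $\varphi_P$, both $\omega$ and $\omega_R\otimes\omega_B$ are classical on $R^n$. We may therefore dephase $T$ on $R^n$ without changing (A.1). The code then uses only shared random codewords from $\mathcal T_P$. These can be fixed without increasing the average error. So the direct part holds with $G_n^{\rm c}$ for unassisted codes.

*2) The limit law.* Let $P_n\to P$ be types. We claim that, for the input $\varphi_{P_n}$ and each component $\theta$,
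$$
\frac{F_n-nI_\theta(P_n)}{\sqrt n}\to\sqrt{V_\theta(P)}\,\mathsf Z\quad\text{in distribution}. \tag{E.1}
$$
Take $\psi_n=\sum_x\sqrt{P_n(x)}|x\rangle|x\rangle$. Use the dilation $U|x\rangle=|W^x\rangle_{BE_1}|x\rangle_{E_2}$, where $|W^x\rangle$ purifies $W_\theta^x$.

The uniform distribution on $\mathcal T_{P_n}$ is at most $(n+1)^{|A|}P_n^{\otimes n}$. Hence (D.1) holds with $c=|A|$, and Steps 1 and 2 of Appendix D apply.

The operator $K_n$ is block diagonal in the letters on $R$ and $E_2$. So $K_n^{(n)}$ is distributed as a sum of independent variables, of which $nP_n(x)$ have the law of $K_n$ in the vector $|x\rangle|W^x\rangle|x\rangle$. Each is $O(\log n)$, and the sum has mean $O(1)$ by (D.2).

Its variance is $n\|\Pi^\perp K_n\Psi_n\|^2$, where $\Pi^\perp$ projects onto the orthogonal complement of the vectors $|x\rangle|W^x\rangle|x\rangle$. By (D.2),
$$
\|\Pi^\perp K_n\Psi_n\|^2\to\|\Pi^\perp g\|^2=V_\theta(P).
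$$
Lindeberg's theorem gives (E.1) if $V_\theta(P)>0$, and Chebyshev's inequality gives it if $V_\theta(P)=0$.

*3) Direct Part.* Choose types $P_n$ within $O(1/n)$ of $(1-s/\sqrt n)P+(s/\sqrt n)P'$. By the Fannes inequality, this rounding changes $I_\theta$ by $O(n^{-1}\log n)$. The direct part of Appendix B, with (E.1) in place of Lemma 4.2, gives
$$
\liminf_nG_n^{\rm c}(L)\ge S_{\rm c}(a,L).
$$

*4) Converse Part.* Take a subsequence along which $G_n^{\rm c}(L)$ tends to its upper limit and the maximizing types $P_n$ converge to some $P$. Apply the last two paragraphs of Appendix B with (E.1), choosing $P'=P_n$ and $s=\sqrt n$. This gives
$$
\limsup_nG_n^{\rm c}(L)\le S_{\rm c}(a,L-\delta).
$$
The theorem follows from (2.2). ∎
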